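# Effective Forces and Shear Modulus of Thermal Amorphous Solids with Hard or Soft Cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean positions of the particles in a thermal glass are held in place by many-body effective forces. Taylor expansions of these forces need measured cage fluctuations and fail for hard and soft spheres. We give a closed expression for the forces, including the leading many-body term, in terms of the mean positions alone. For convex pair potentials and linearized bond lengths we prove error bounds in any dimension. The total departure from binary forces is at most a universal constant times the number of redundant bonds. When the redundancy is small on every bond, we determine each force, each eigenvalue of the effective Hessian and the shear modulus. The errors grow at most logarithmically with system size for hard spheres, and are independent of size for soft spheres.

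---

**Introduction**: The mechanics of an amorphous solid at zero temperature follows from its particle positions and its Hessian matrix [1]. Parisi, Procaccia, Shor and Zylberg [2] carried this description to finite temperature by expanding around the time-averaged positions. Their forces and shear modulus take the measured cage fluctuations as input, come with no error estimate, and exclude hard and soft spheres. The effective Hessian can also be obtained by inverting the displacement covariance [3], which again has to be measured.

For hard spheres Brito and Wyart [4] showed that an isostatic network has binary forces $T/h$, where $h$ is the mean gap. DeGiuli, Lerner and Wyart [5] extended this to soft spheres. The corrections were estimated to be of the order of the excess coordination [6]. They have been measured [7,8], and computed in mean-field models [9].

In this Letter we obtain the leading correction on each bond of a given network, and bound the errors in the forces, the Hessian and the shear modulus. The correction derives from a determinant akin to the reaction term of adaptive mean-field theory [10]. For hard cores this determinant is the one in the polytope volume formula of Barvinok and Hartigan [11], which Barvinok and Rudelson [12] proved correct within a constant factor per redundant bond. Those results concern the free energy itself, whereas mechanics requires its first and second derivatives. We control these with the recently proved Kannan–Lovász–Simonovits (KLS) inequality [13].

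**General Theory**: Consider $m$ interacting pairs, or bonds, in a volume $V$, with $k_B=1$. As in Refs. [4,5] we linearize the geometry and keep the potentials exact. Bond $a$ has energy $\phi_a(h_a+(Su)_a)$, where $h_a$ is its mean gap, $u$ is the displacement from the mean positions, and $S$ projects relative displacements on the bond directions.

Each $\phi_a$ is convex and is not linear on the whole line. It may have a hard core. The rows of $S$ are nonzero and no two are parallel. We discard the zero modes of $S$ and call its rank $n$. The number of redundant bonds, or states of self-stress, is $k=m-n$. We take $k\ge1$, since the binary theory is exact at $k=0$.

The exact effective potential is the free energy at fixed mean positions,

$$\Gamma(h)=\sup_{\ell}\Big\{-T\ln\int du\,e^{-\sum_a\phi_a(h_a+(Su)_a)/T-\ell\cdot u}\Big\}. \tag{1}$$

The multiplier $\ell$ enforces $\langle u\rangle=0$ and vanishes in mechanical equilibrium. Marginals of log-concave functions are log-concave [14], so $\Gamma$ is convex. For hard cores it is the entropic barrier of Ref. [15].

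The effective forces are $F_a=-\partial\Gamma/\partial h_a=-\langle\phi_a'\rangle$, where a hard core contributes $T$ times the probability density at contact. The effective Hessian is $H=S^{\top}\Gamma''S=T\langle uu^{\top}\rangle^{-1}$.

Our reference is an isolated bond [5], whose gap $l$ has the distribution

$$\propto e^{-[\phi_a(l)+F^0_a l]/T}. \tag{2}$$

The binary force $F^0_a$ is chosen to make the mean equal to $h_a$. Let $\sigma_a^2$ and $\gamma_a$ be the variance and skewness of (2). Then $F_a^0=-\psi_a'(h_a)$ for a pair potential $\psi_a$ with stiffness $K_a=\psi_a''=T/\sigma_a^2$. With $K=\mathrm{diag}(K_a)$ define

$$\hat H=S^{\top}KS,\qquad P=K^{1/2}S\hat H^{-1}S^{\top}K^{1/2},\qquad Q=1-P. \tag{3}$$

The matrix $Q$ projects on the states of self-stress. We call $Q_{aa}=\sum_bQ_{ab}^2$ the redundancy of bond $a$. Its average over bonds is $k/m$, the relative excess coordination. Our expression for the force is

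$$\hat F_a=F^0_a-\frac{T\gamma_a}{2\sigma_a}\,Q_{aa}. \tag{4}$$

All the many-body dependence is in $Q_{aa}$. Since $d\ln K_a/dh_a=-\gamma_a/\sigma_a$, this force derives from the potential

$$\hat\Gamma=\sum_a\psi_a(h_a)+\frac T2\ln\frac{\det\hat H}{\prod_aK_a}. \tag{5}$$

We prove three results. The positive constants $c,C$ may change from line to line, and are universal unless stated otherwise.

*Result I (any convex potentials, any network).* There are numbers $q_a\in[0,1]$ such that

$$|F_a-F^0_a|\le Cq_a\frac{T}{\sigma_a},\qquad \sum_aq_a=k. \tag{6}$$

For hard spheres $F_a=(1-q_a)T/h_a$ exactly. The eigenvalues $\lambda_i$ of $H^{-1}\hat H$ obey

$$\sum_{i=1}^n\big(\sqrt{\lambda_i}-1\big)^2\le Ck\ln^2(em/k). \tag{7}$$

*Result II (hard spheres).* Here $\sigma_a=h_a$, $\gamma_a=2$ and $\hat F_a=(1-Q_{aa})T/h_a$. If $\max_aQ_{aa}\le\varepsilon\le c/\ln^2m$, then on every bond

$$|F_a-\hat F_a|\le C\varepsilon^{3/2}\sqrt{\ln m}\;\frac{T}{h_a}. \tag{8}$$

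Moreover, with $\delta=C\varepsilon\ln m$,

$$(1-\delta)K\le\Gamma''\le(1+\delta)K \tag{9}$$

as $m\times m$ matrices.

*Result III (soft spheres and smooth potentials).* Suppose that each $\phi_a'$ is locally Lipschitz on the whole line and that, for almost every $x$,

$$\Big|\frac{\phi_a''(h_a+\sigma_ax)}{K_a}-1\Big|\le\alpha_a(1+|x|)^{\kappa},\qquad\alpha_a\le\kappa. \tag{10}$$

If $\eta\equiv\max_a\alpha_aQ_{aa}\le c$, then (9) holds with $\delta=C\eta$, and

$$|F_a-\hat F_a|\le C\big(\sqrt\eta+Q_{aa}\big)\,\alpha_aQ_{aa}\frac{T}{\sigma_a}. \tag{11}$$

Here $c,C$ depend only on $\kappa$.

The parameter $\eta$ is small if each bond is either nearly harmonic or nearly non-redundant. Harmonic spheres of bare stiffness $K_0$ satisfy (10) with $\alpha_a=\max(1,K_0/K_a)$.

**Reduced variables**: Put $x_a=(Su)_a/\sigma_a$, so that $x$ lies in $E=\operatorname{range}P$. In this variable (2) is a log-concave density $\nu_a=e^{-U_a}$ with mean 0 and variance 1. Averages over $\nu=\prod_a\nu_a$ are denoted $\langle\cdot\rangle_0$. Force balance fixes the multiplier in (1), and the true distribution on $E$ is

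$$\rho(x)\propto\nu(x)e^{-r\cdot x},\qquad r_a=-\langle U_a'\rangle=\frac{\sigma_a}{T}(F_a-F_a^0). \tag{12}$$

It has mean zero. We write $\Sigma$ for its covariance and $\|\cdot\|_p$ for the $L^p(\rho)$ norm.

For $\theta\in E$ and $v\in E^\perp$ let $\Phi(\theta,v)=\ln\int_{v+E}\nu\,e^{(\theta-r)\cdot x}$. Its gradient vanishes at the origin. Let $J=\partial_\theta\partial_v\Phi$ and $M=-\partial_v^2\Phi$ there. Up to an affine function, $\Gamma/T$ is the Legendre transform of $\Phi$ in $\theta$. Hence the quadratic form of $K^{-1/2}\Gamma''K^{-1/2}$ at $\theta+v$ is

$$(\theta-Jv)\cdot\Sigma^{-1}(\theta-Jv)+v\cdot Mv. \tag{13}$$

To prove (9) it thus suffices to show that $\Sigma-P$, $J$ and $M-Q$ are $O(\delta)$ in operator norm.

We use the following standard facts [16]. A log-concave density on the line with mean 0 and variance 1 is at most $\min(1,Ce^{-c|x|})$. On an interval $|x|\le c$ it exceeds $c$ and has a bounded logarithmic slope. In any fixed dimension, log-concave densities with unit covariance are uniformly bounded.

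For $\langle f\rangle_0=0$, Stein's equation [17] $U_a't-t'=f$ is solved by

$$t=\mathcal Tf=\frac1{\nu_a(x)}\int_x^\infty f\nu_a,\qquad\text{and}\quad\langle fg\rangle_0=\langle tg'\rangle_0. \tag{14}$$

If $|f|\le(1+|x|)^j$ then $|\mathcal Tf|\le C_j(1+|x|)^j$. Indeed, $\nu_a(x)/\int_x^\infty\nu_a$ is increasing and so exceeds $c$ for $x\ge0$, and the case $x\le0$ is symmetric. The function $\tau_a=\mathcal Tx$ satisfies $0\le\tau_a\le C(1+|x|)$ and exceeds $c$ near the origin.

Finally, the KLS inequality [13] states that any log-concave distribution with covariance $\Sigma$ satisfies

$$\|G-\langle G\rangle\|_p\le Cp\,\|\Sigma\|^{1/2}\,\|\nabla G\|_p \tag{15}$$

for $p=2$. The case $p>2$ follows by applying this to the signed $p/2$-th power of $G$ minus its median.

**Theory for arbitrary convex potentials**: We first prove (6). By Ref. [14], the marginal of $x_a$ is $\rho_a=\nu_ae^{-W}$ with $W$ convex. The factor $e^{-W}$ is continuous because no two walls are parallel. We drop the index $a$ and include any contact delta function in $U'$.

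The difference $\rho_a-\nu_a$ is positive only on an interval $[x_1,x_2]$, and has zero mass and zero mean. Integrating it against $(x-x_1)(x-x_2)$ gives $s^2\equiv\langle x^2\rangle\le1$. Therefore all moments of $x$ are bounded, and $\langle\tau\rangle\ge c$.

Define $q=\langle xW'\rangle$. Integration by parts gives

$$r=\langle W'\rangle,\qquad q=1-\langle xU'\rangle,\qquad\langle\tau W'\rangle=-\langle x\rangle=0. \tag{16}$$

Both $W'$ and $U'$ are increasing, so $0\le q\le1$. The virial identity $\sum_a\langle x_aU_a'\rangle=n$ gives $\sum_aq_a=k$; for hard spheres compare Ref. [6]. A hard core has $\tau=1+x$, and then (16) gives $r=-q$.

In general let $\tilde W'=W'-W'(0)$, which has the sign of $x$. Chebyshev's association inequality on each half-line gives

$$q=\langle|x||\tilde W'|\rangle\ge\tfrac12\langle|x|\rangle\langle|\tilde W'|\rangle\ge cs\langle|\tilde W'|\rangle .$$

The last identity in (16) gives $|W'(0)|\le C\langle(1+|x|)|\tilde W'|\rangle$. Thus $|r|\le Cq/s$, which settles the case where $s$ is not small.

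For small $s$, monotonicity of $U'$ and $W'$ gives $|U'-U'(0)|\rho_a\le|\rho_a'|+C\rho_a/s$. The region $|x|>c$ therefore contributes at most $Cs^{-1}e^{-c/s}$ to $\langle(1+|x|)|U'|\rangle$. On $|x|\le c$ we have $|U'|\le C$. Hence $|r|\le C$ and $1-q\le Cs\le1/2$, which completes the proof of (6).

For (7) we bound a relative entropy, by a functional form of Spingarn's inequality [18]. The function

$$g(y)=-\ln\int_E\nu(y+x)e^{-r\cdot x}dx$$

is convex. Draw $x'$ from $\nu$, and let $Y$ be its conditional mean given $Qx'$. By Jensen's inequality, $e^{-g(Y)}$ is at least the probability density of $Qx'$ at the value drawn. Since $\langle Y\rangle_0=0$ and $Qx'$ has unit covariance in $k$ dimensions,

$$\Big\langle\sum_aU_a+\ln\rho\Big\rangle=g(0)\le\langle g(Y)\rangle_0\le\frac k2\ln(2\pi e). \tag{17}$$

By the Cauchy–Binet formula, some set $I$ of $n$ bonds has $\det P_{II}\ge\binom mk^{-1}$. The map $x\mapsto x_I$ on $E$ has Jacobian $\sqrt{\det P_{II}}$, and $U_a\ge0$. So the relative entropy of $x_I$ with respect to $\prod_{a\in I}\nu_a$ is at most $\mathcal D=\frac k2\ln(2\pi e^2m/k)$.

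For a product of one-dimensional measures with bounded Poincaré constants, the transport inequality [19] provides a coupling of $x$ and $x'$ with

$$\sum_{a\in I}\big\langle\min(|x_a-x_a'|^2,|x_a-x_a'|)\big\rangle\le C\mathcal D .$$

We draw the other $k$ components of $x'$ independently. All coordinates have exponential tails, so $\langle|x-x'|^2\rangle\le 2k+CL\mathcal D+Cme^{-cL}$ for every $L\ge1$. Choose $L=C\ln(em/k)$.

The $\lambda_i$ are the eigenvalues of $\Sigma$ on $E$. Along the $i$th eigenvector, the mean square of $x-x'$ is at least $(\sqrt{\lambda_i}-1)^2$. Summing over $i$ proves (7). ∎

**Theory for hard spheres**: We avoid the singular bare force by integrating along vector fields that slide along all the walls. This adapts the transport of sections in Ref. [20]. The matrix $A$ below is the inverse of Guillemin's metric on a polytope [21].

Let $y_a=1+x_a\ge0$ and $f_a=1-q_a$, so that $\rho\propto e^{-f\cdot y}$. With $X=\mathrm{diag}(x_a)$ and $D=1+X$ define

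$$B=(QDQ)^{+},\qquad A=D-DBD,\qquad\Delta_a=q_a-B_{aa},\qquad\Lambda=BD\Delta, \tag{18}$$

where $+$ denotes the inverse on $E^\perp$. Then $QDB=Q$, $BDB=B$ and $\partial B_{ab}/\partial y_j=-B_{aj}B_{jb}$. We assume for now that $P/2\le\Sigma\le2P$, and remove this assumption at the end.

*Size of $B$.* Huang and Tropp [22] show that, for a centered measure with Poincaré constant $C_P$ and symmetric $m\times m$ matrices $Z_a$,

$$\mathrm{Prob}\Big\{\Big\|\sum_ax_aZ_a\Big\|\ge t\,\Big\|C_P\sum_aZ_a^2\Big\|^{1/2}\Big\}\le6me^{-t}.$$

For $\sum_ax_aZ_a=QXQ$ we have $\sum_aZ_a^2\le\varepsilon$, and $C_P\le C$ by (15). Consider the convex set

$$\mathcal G=\big\{\|QXQ\|\le\tfrac12,\ \max_ay_a\le L\big\},\qquad L=C\ln m .$$

Since $\varepsilon\le c/\ln^2m$, a suitable choice of constants makes the probability of its complement smaller than any prescribed power of $1/m$.

We also need a crude bound outside $\mathcal G$. Any 20 of the $y_a$ have covariance at least $(1-20\varepsilon)/2$, and hence a bounded joint density. If at most 19 of the $y_a$ are below $t$, then $QDQ\ge t(1-19\varepsilon)Q$. Therefore $\mathrm{Prob}\{\|B\|>2/t\}\le C(mt)^{20}$ and $\langle\|B\|^{16}\rangle\le Cm^{16}$.

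Every quantity averaged below is a polynomial in $y$ and $B$ of degree at most four in $B$. By the Cauchy–Schwarz inequality we may restrict its average to $\mathcal G$ at a cost $O(m^{-10})$. This is negligible because $\varepsilon\ge1/m$. The restricted measure is log-concave with covariance at most 4, so (15) applies to it.

*Exact identities.* Let $\xi$ be a vector field with $\xi_a=0$ on the wall $y_a=0$ and with $Q\xi$ constant. By the divergence theorem, the derivative of $\int Ge^{-f\cdot y}$ under a shift of $E$ along $Q\xi$ is

$$\int\big[\xi\cdot\nabla G+G\,(\operatorname{div}\xi-f\cdot\xi)\big]e^{-f\cdot y}. \tag{19}$$

We use two such fields, $\xi=DBv$ with $Q\xi=Qv$, and $\xi=Av$ with $Q\xi=0$. Their singularities are handled by cutting off large $\|B\|$. The moment bound, which persists under small shifts of $E$, lets us remove the cutoff and makes (19) continuous in the shift. Differentiation gives

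$$\begin{aligned}\operatorname{div}(DBv)-f\cdot DBv&=v\cdot(\Lambda-Bx),\\ \operatorname{div}(Av)-f\cdot Av&=v\cdot(A\Delta-x+DBx),\end{aligned}$$

and $Bx=0$ on $E$.

The first field gives $v\cdot\partial_v\Phi=\langle v\cdot(\Lambda-Bx)\rangle$, so $\langle\Lambda\rangle=0$. Using it on $G=\theta\cdot x$ and on $G=v\cdot(\Lambda-Bx)$ gives $J$ and $M$. The second field, with $G=1$ and $G=x_b$, gives $q_a$ and $\Sigma$. For $\theta\in E$ and $v\in E^\perp$ the results are

$$\begin{aligned}
q_a&=\langle y_aB_{aa}\rangle+\langle x_a\Lambda_a\rangle,\\
\theta\cdot\Sigma\theta&=\langle\theta\cdot A\theta\rangle+\mathrm{Cov}(\theta\cdot x,\theta\cdot A\Delta),\\
\theta\cdot Jv&=\langle\theta\cdot DBv\rangle+\mathrm{Cov}(\theta\cdot x,v\cdot\Lambda),\\
v\cdot Mv&=\langle v\cdot Bv\rangle-\langle DBv\cdot\nabla(v\cdot\Lambda)\rangle-\mathrm{Var}(v\cdot\Lambda).
\end{aligned}\tag{20}$$

*Leading terms.* From $B=Q-BXQ$ and $B\theta=0$,

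$$\begin{aligned}
\theta\cdot A\theta&=|\theta|^2+\theta\cdot X\theta-X\theta\cdot BX\theta,\\
\theta\cdot DBv&=\theta\cdot Xv-X\theta\cdot BXv,\\
v\cdot Bv&=|v|^2-v\cdot Xv+Xv\cdot BXv .
\end{aligned}\tag{21}$$

The terms linear in $X$ have mean zero. On $\mathcal G$ we have $0\le B\le2Q$, and for any vector $v$

$$\langle|QXv|^2\rangle\le2\sum_{ab}Q_{ab}^2v_b^2\le2\varepsilon|v|^2.$$

For unit vectors the three means in (21) are thus $1$, $0$ and $1$, up to $O(\varepsilon)$.

Now take $v_b=Q_{ab}$ in the last line of (21). Since $\sum_bQ_{ab}^4\le\varepsilon^3$,

$$\langle y_aB_{aa}\rangle=Q_{aa}+O(\varepsilon^{3/2}+L\varepsilon^2)=Q_{aa}+O(\varepsilon^{3/2}). \tag{22}$$

*Remainders.* With $\circ$ denoting the entrywise product, for any fixed $v$,

$$\begin{aligned}\nabla(v\cdot\Lambda)&=(Bv)\circ(\Delta-\Lambda)+(B\circ B)DBv,\\ \nabla(v\cdot A\Delta)&=(v-BDv)\circ(\Delta-\Lambda)+(B\circ B)Av .\end{aligned}\tag{23}$$

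On $\mathcal G$ the rows of $B$ have length at most $2\sqrt\varepsilon$, so $\|B\circ B\|\le4\varepsilon$. Also $|DBv|^2\le L\,v\cdot Bv$ and $0\le A\le L$.

Put $\Lambda_*=\max_a|\Lambda_a|$ and $\beta=\max_aq_a+\varepsilon\sqrt L$. Then $|\nabla\Lambda_a|\le C\sqrt\varepsilon(\Lambda_*+\beta)$. Applying (15) on $\mathcal G$ with $p=\ln m$,

$$\|\Lambda_*\|_p\le e\max_a\|\Lambda_a\|_p\le C\sqrt\varepsilon\,\ln m\,\big(\|\Lambda_*\|_p+\beta\big).$$

The prefactor is below $1/2$, so $\|\Lambda_*\|_p\le\beta$. Then (15) with $p=2$ gives $\|\Lambda_a\|_2\le C\sqrt\varepsilon\,\beta$.

The first line of (20), together with (22), now gives $|q_a-Q_{aa}|\le C\sqrt\varepsilon\,\beta$. This implies $\beta\le C\varepsilon\sqrt L$, and (8) follows.

For unit $v$, the two gradients in (23) consequently have $L^2$ norms at most $C\varepsilon\sqrt L$ and $C\varepsilon L$. By (15), all remainders in the last three lines of (20) are $O(\varepsilon L)$. This gives (9).

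*Removing the assumption.* Add $k$ groups of $j=\lceil1/\varepsilon\rceil$ new hard-core bonds, making at most $3m$ bonds in all. Let $v_i$ be an orthonormal basis of the original $E^\perp$, and let $v_i'$ be the normalized indicator of group $i$. Take the states of self-stress to be $v_i\cos\vartheta+v_i'\sin\vartheta$. All redundancies remain at most $\varepsilon$.

At $\vartheta=\pi/2$ the system consists of independent exponential variables and $k$ uniform simplices, so $\frac j{j+1}P\le\Sigma\le P$. At $\vartheta=0$ it is the original system together with independent bonds.

The covariance is continuous in $\vartheta$. Indeed, log-concave weights that converge almost everywhere to an integrable one eventually share an exponential envelope. Their moments, and the multiplier that centers them, therefore converge.

Wherever $P/2\le\Sigma\le2P$ holds, we have shown that $\|\Sigma-P\|\le C\varepsilon L<1/4$. So the assumption holds along the whole path. ∎

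**Theory for soft spheres and smooth potentials**: Constants now depend on $\kappa$. For a function of one bond, $g\prec b$ will mean $|g(x)|\le Cb(1+|x|)^C$. This implies $\|g\|_p\le C_pb$. By (10) and (14), $f\prec b$ implies $t,t'\prec b$ for $t=\mathcal Tf$. If also $f'\prec b$, then $t''\prec b$.

Let $z_a=U_a'-x_a$ be the anharmonic part of the force, and $\zeta_a=z_a+r_a$ its fluctuation. Put $w_a=\mathcal Tz_a=1-\tau_a$. Then $\langle z_a\rangle_0=\langle w_a\rangle_0=0$, and

$$z_a,\ z_a',\ w_a,\ w_a',\ w_a''\prec\alpha_a .$$

Integration by parts on $E$ gives

$$\langle P\nabla G\rangle=\langle G\,(x+P\zeta)\rangle. \tag{24}$$

Apply the $a$th component to $Gt_a$, with $t_a=\mathcal Tf_a$, and sum over $a$:

$$\Big\langle G\sum_af_a\Big\rangle=\langle t\cdot P\nabla G\rangle+\langle GR_t\rangle,\qquad R_t=t\cdot Q\zeta-\sum_a(Q_{aa}t_a'+r_at_a). \tag{25}$$

We assume for now that $\|\Sigma\|\le2$. Then (15) gives $\|(Q\zeta)_a\|_4\le C\sqrt{Q_{aa}}$.

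*One bond.* Taking $G=1$ and the single function $f_a=x_a$ in (25),

$$r_a\langle\tau_a\rangle=Q_{aa}\langle w_a'\rangle-\langle w_a(Q\zeta)_a\rangle. \tag{26}$$

Thus $|r_a|\le C\sqrt{Q_{aa}}$. For any single $f_a\prec1$ it follows that $\|R_t\|_2\le C\sqrt{Q_{aa}}$.

Next let $g_b'\prec c_b$, and take $G=\sum_{b\ne a}Q_{ab}(g_b-\langle g_b\rangle)$. Then $\|G\|_2^2\le C\sum_bQ_{ab}^2c_b^2$ and $(P\nabla G)_a=-\sum_{b\ne a}Q_{ab}^2g_b'$. Inserting this in (25) and adding the term $b=a$,

$$|\mathrm{Cov}(f_a,(Qg)_a)|\le CQ_{aa}c_a+C\Big(Q_{aa}\sum_bQ_{ab}^2c_b^2\Big)^{1/2}. \tag{27}$$

For $g=z$ the right side is $O(Q_{aa})$. Returning to (26), and to (25) with $G=1$, we find

$$|r_a|\le C\alpha_aQ_{aa},\qquad|\langle f_a\rangle-\langle f_a\rangle_0|\le CQ_{aa}\quad\text{for } f_a\prec1. \tag{28}$$

*Sums over bonds.* For a field $s=(s_b(x_b))$ with $s_b',s_b''\prec d_b$, define

$$\mathcal N(s)=|Q\langle s\rangle|+\Big(\sum_bQ_{bb}d_b^2\Big)^{1/2}.$$

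By (15), $\sum_b\|(Qs)_b\|_4^2\le C\mathcal N(s)^2$. Since

$$\partial_bR_s=z_b'(Qs)_b+s_b'(Q\zeta)_b-Q_{bb}s_b''-r_bs_b',$$

we also have $\|\nabla R_s\|_2\le C\mathcal N(s)$. For $t_a=v_aw_a$, with any vector $v$, Eq. (28) gives $|\langle t\rangle|\le C\eta|v|$ and $\mathcal N(t)\le C\sqrt\eta|v|$.

Let $g=\sum_bg_b(x_b)$ with $\langle g_b\rangle_0=0$. Put $s_b=\mathcal Tg_b$ and $\chi_b=s_bz_b'-g_b'$. We use (25) twice, first with the centered $g$ as test function and then with the centered $R_t$:

$$\begin{aligned}\mathrm{Cov}(v\cdot z,g)&=\langle t\cdot P\nabla g\rangle+\langle s\cdot P\nabla R_t\rangle+\mathrm{Cov}(R_t,R_s)\\
&=\sum_b\langle t_bg_b'\rangle+\langle\chi\cdot Qt\rangle+\sum_b\big\langle s_b[t_b'(Q\zeta)_b-Q_{bb}t_b''-r_bt_b']\big\rangle+O\big(\mathcal N(t)\mathcal N(s)\big).\end{aligned}$$

Suppose that $s_b,g_b'\prec c_b$ and that $\chi_b-\text{const}\prec d_b$. We estimate the two sums by (27) and (28). We split $\langle\chi\cdot Qt\rangle$ into $\langle\chi\rangle\cdot Q\langle t\rangle$ and a sum of covariances, and bound the latter by (27) and the Cauchy–Schwarz inequality. This yields

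$$\Big|\mathrm{Cov}(v\cdot z,g)-\sum_bv_b\langle z_bg_b\rangle_0\Big|\le C\sum_b\alpha_bQ_{bb}|v_b|c_b+C|v|\big(\eta|Q\langle\chi\rangle|+\sqrt\eta\,\mathcal N(s)\big). \tag{29}$$

Three choices of $g$ give the required bounds.

(i) Take $g=\theta\cdot x$ with $\theta\in E$. Then $s_b=\theta_b(1-w_b)$, $c_b=|\theta_b|$ and $d_b=\alpha_b|\theta_b|$. Since $Q\theta=0$, we have $\mathcal N(s)\le C\sqrt\eta|\theta|$. Also $\langle z_bx_b\rangle_0=0$, so $\|\mathrm{Cov}(z,x)\|\le C\eta$. By (24), $\Sigma-P=-P\,\mathrm{Cov}(z,x)$, and by differentiation $J=-\mathrm{Cov}(x,z)Q$. Both are $O(\eta)$.

(ii) Take $g=v\cdot z$, so that $s=t$ and $c_b=d_b=\alpha_b|v_b|$. Then $\mathrm{Cov}(z,z)=\mathrm{diag}\langle z_a^2\rangle_0+O(\eta)$. Now $\langle z_a^2\rangle_0=\langle z_a'\rangle_0$, while (28) gives $\langle U_a''\rangle=1+\langle z_a'\rangle_0+O(\eta)$. Hence

$$M=Q\big[\mathrm{diag}\langle U_a''\rangle-\mathrm{Cov}(z,z)\big]Q=Q+O(\eta).$$

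Together with (i), this proves (9).

(iii) Take $g=w_a$ and $v_b=Q_{ab}$. Both $\mathcal N(s)$ and $|Q\langle\chi\rangle|$ are $O(\alpha_a\sqrt{Q_{aa}})$, so

$$\langle w_a(Q\zeta)_a\rangle=Q_{aa}\langle z_aw_a\rangle_0+O(\sqrt\eta\,\alpha_aQ_{aa}).$$

Insert this in (26), and use (28) for $\langle w_a'\rangle$ and $\langle\tau_a\rangle$. Since $\langle w_a'-z_aw_a\rangle_0=\langle x_aw_a\rangle_0=-\gamma_a/2$, we obtain (11).

To remove the assumption on $\Sigma$, replace $U_a$ by $(1-\vartheta)x^2/2+\vartheta U_a$, with $0\le\vartheta\le1$. The corresponding weight exceeds $c$ near the origin and is at most $Ce^{-c|x|}$. Integration by parts shows that its mean is $O(\alpha_a)$ and its variance is $1+O(\alpha_a)$. After standardization it therefore satisfies (10) with $C\alpha_a$ in place of $\alpha_a$.

We keep $E$ fixed along this path. At $\vartheta=0$ we have $\Sigma=P$, and throughout, $\|\Sigma\|\le2$ implies $\|\Sigma\|\le1+C\eta<3/2$. Continuity completes the proof as before. ∎

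**Testing in solvable cases**: For $m$ hard rods on a ring the gaps are uniform on a simplex, and $Q_{ab}=1/m$. The exact force is $(1-1/m)T/h$, which coincides with (4). Also $\Sigma=mP/(m+1)$ and $M=(1-1/m)Q$. The error $\delta$ in Result II is therefore optimal up to the logarithm.

Next consider low temperature, with $\phi_a''(h_a)$ bounded above and below and polynomially bounded higher derivatives. Then $\alpha_a=O(\sqrt T)$, so Result III applies to every network, whatever its coordination. Laplace's method applied to (2) turns (4) into

$$\hat F_a=-\phi_a'-\tfrac12\phi_a'''\,T(S\hat H^{-1}S^{\top})_{aa}+O(T^2).$$

This is the force of Ref. [2] in linearized geometry, with the cage fluctuation now computed.

The effective Hessians differ, however. Ref. [2] holds the fluctuations fixed when differentiating, which gives the expansion of $\langle\phi_a''\rangle$ as the stiffness. At $k=0$ this average is $K_a(1+\langle z_a^2\rangle_0)$, while the exact stiffness is $K_a$. The excess is the term that cancels in step (ii).

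**The shear modulus**: A shear strain changes gap $a$ at the rate $b_a=R_a^xR_a^y/|R_a|$, where $R_a$ is the mean bond vector. Starting from mechanical equilibrium, the mean positions relax so as to minimize $\Gamma$. Hence

$$\mu=\frac1V\min_u\,(b+Su)\cdot\Gamma''(b+Su).$$

Replacing $\Gamma''$ by $K$ gives an expression that involves only the mean positions,

$$\hat\mu=\frac1V\big[b\cdot Kb-\Xi\cdot\hat H^{-1}\Xi\big],\qquad\Xi=S^{\top}Kb. \tag{30}$$

Minimization preserves the inequalities (9). Under the conditions of Result II or III, therefore,

$$(1-\delta)\hat\mu\le\mu\le(1+\delta)\hat\mu. \tag{31}$$

Near isostaticity the two terms in (30) can almost cancel, and (31) bounds the error relative to their difference. The same bound holds for the modulus under any other homogeneous strain. By the min–max principle it also holds for every eigenvalue of $H$, including the softest.

Without any condition on the redundancies, (7) still controls the density of states. Let $\mathcal M(\omega)$ and $\hat{\mathcal M}(\omega)$ count the eigenvalues of $H$ and $\hat H$ below $\omega^2$. For $0<t<1$, at most $j=Ct^{-2}k\ln^2(em/k)$ of the $\sqrt{\lambda_i}$ lie outside $[1-t,1+t]$. The min–max principle gives

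$$\hat{\mathcal M}((1-t)\omega)-j\le\mathcal M(\omega)\le\hat{\mathcal M}((1+t)\omega)+j .$$

**Concluding remarks**: The effective theory can be closed in the mean positions, and it extends to hard and soft spheres. Its many-body terms are governed by the states of self-stress. In particular, (6) shows that softness alone cannot sustain them in the present model. On the scale $T/\sigma_a$, their average magnitude vanishes with the fraction of redundant interacting pairs.

Three limitations remain. Convexity excludes the attractive tail of the Lennard-Jones potential simulated in Ref. [2]. Linearized geometry omits the prestress term, which matters for the lowest modes of a marginally stable packing [4,5]. Finally, a packing with wide-gap hard contacts whose $Q_{aa}$ is of order one is covered only by Result I. Including the prestress is the main open problem, because the cage distribution then ceases to be log-concave.

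**References**

[1] C. Maloney and A. Lemaître, Phys. Rev. Lett. **93**, 195501 (2004).

[2] G. Parisi, I. Procaccia, C. Shor and J. Zylberg, arXiv:1808.00026.

[3] S. Henkes, C. Brito and O. Dauchot, Soft Matter **8**, 6092 (2012); P. Das, V. Ilyin and I. Procaccia, arXiv:1909.13264; P. Das and I. Procaccia, arXiv:2008.10259.

[4] C. Brito and M. Wyart, Europhys. Lett. **76**, 149 (2006); arXiv:0903.0148.

[5] E. DeGiuli, E. Lerner and M. Wyart, arXiv:1501.06995.

[6] M. Wyart, Ann. Phys. (Paris) **30**(3), 1 (2005).

[7] O. Gendelman, E. Lerner, Y. G. Pollack, I. Procaccia, C. Rainone and B. Riechers, Phys. Rev. E **94**, 051001 (2016).

[8] G. Parisi, Y. G. Pollack, I. Procaccia, C. Rainone and M. Singh, Phys. Rev. E **97**, 063003 (2018).

[9] A. Altieri, S. Franz and G. Parisi, arXiv:1607.00966; A. Altieri, arXiv:1709.01288.

[10] M. Opper and O. Winther, arXiv:cond-mat/0102274.

[11] A. Barvinok and J. A. Hartigan, Adv. Appl. Math. **45**, 252 (2010).

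[12] A. Barvinok and M. Rudelson, arXiv:2112.06322.

[13] P. Bizeul, B. Klartag and J. Lehec, arXiv:2610.05474, Theorem 1.1, which builds on a criterion of Song and Zhang.

[14] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[15] S. Bubeck and R. Eldan, arXiv:1412.1587.

[16] L. Lovász and S. Vempala, Random Struct. Algorithms **30**, 307 (2007).

[17] C. Stein, *Approximate Computation of Expectations* (IMS, Hayward, 1986).

[18] J. E. Spingarn, Proc. Amer. Math. Soc. **118**, 1219 (1993).

[19] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996); S. G. Bobkov, I. Gentil and M. Ledoux, J. Math. Pures Appl. **80**, 669 (2001).

[20] K. Ball, F. Barthe and A. Naor, Duke Math. J. **119**, 41 (2003).

[21] V. Guillemin, J. Differential Geom. **40**, 285 (1994).

[22] D. Huang and J. A. Tropp, arXiv:2006.16561.
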